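\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\cd}{{\mathfrak d}}
\newcommand{\cg}{{\mathfrak g}}
\newcommand{\ch}{{\mathfrak h}}
\newcommand{\cl}{{\mathfrak l}}
\newcommand{\cn}{{\mathfrak n}}
\newcommand{\aff}{{\mathfrak{aff}}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\met}{{\mathcal G}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\A}{{\mathcal A}}
\newcommand{\D}{{\mathscr D}}
\newcommand{\G}{{\mathscr G}}
\newcommand{\M}{{\mathscr M}}
\newcommand{\N}{{\mathscr N}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\GRic}{GRic}
\DeclareMathOperator{\spn}{span}

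\title{Poisson--Lie T-plurality and Generalized Supergravity Equations
with arbitrary dilaton}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which Poisson--Lie plurals of a sigma model solve the NS-NS
Generalized Supergravity Equations, with no assumption on the dilaton or on
the vector field $\J$. The solutions on all plural backgrounds are read off
from a single finite-dimensional Lie algebra. In Riemannian signature, and
more generally in the absence of parallel null directions, we prove that
solvability is always preserved up to a constant shift of the central charge.
Examples show that neither the shift nor the condition on null directions can
be omitted.
\end{abstract}

\tableofcontents

\section{Introduction}

Poisson--Lie T-plurality \cite{klise,unge} relates sigma model backgrounds
built from different Manin triples of one Drinfel'd double. The dilaton
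obtained from the rule of \cite{unge} may depend on coordinates that do not
belong to the new target space, which is the dilaton puzzle of \cite{puzzle}.
A linear dependence can be traded for the vector field $\J$ of Generalized
Supergravity Equations \cite{AFHRT,WT}, as shown in \cite{dehato,saka}.
Hlavat\'y and Petr \cite{hlape} observed that in the NS-NS sector only a
one-form $X$ combining the dilaton and $\J$ matters. They proposed a
transformation formula for $X$ and tested it on examples.

General proofs that plurality preserves the equations are known in Double
Field Theory \cite{hassler,dehato,saka} and in the language of Courant
algebroids \cite{JV,SV}. The theorem of \v Severa and Valach \cite{SV} allows
spectators and non-unimodular algebras. It applies when $X$ is
\emph{invariant}, which means that the associated divergence, or dilaton flux,
does not depend on the group coordinates. For other $X$ one has conditions on
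the way the dilaton depends on the dual coordinates \cite{puzzle,saka,compat}.
These indicate when a particular formula may be used. They do not tell whether
the plural model has a solution when the formula cannot be used.

Here we answer this question. Theorem~\ref{thm1} describes all solutions on
all plural backgrounds, in any signature, by linear equations and one
quadratic equation in finitely many unknowns. Corollary~\ref{cor1} decides in
the same way whether the plural model has an ordinary dilaton.
Theorem~\ref{thm2} shows that in Riemannian signature the invariance assumed
in \cite{SV} comes for free: if the two tensor equations have any solution on
one background, they have an invariant one, and so they are solvable on every
plural background. This remains true in indefinite signature unless there is a
parallel null distribution. In Section~\ref{sec:ex} we show that the formula
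of \cite{hlape} does not hold in general, and we give a conformal model whose
dual fails the equations for every $X$. Thus no transformation formula can be
valid without restrictions.

All considerations are local, and the dependence of the background on the
spectators is assumed to be real analytic.

\section{Basics of Poisson--Lie T-plurality}

We use the formulation of \cite{SV} with notation close to \cite{hlape}. Let
$\D$ be a $2d$-dimensional Drinfel'd double with Lie algebra $\cd$, let
$\N\subset\R^n$ be the domain of the spectators $s^\alpha$, and put $m=n+d$.
The bundle
$$
\E=T\N\oplus T^*\N\oplus\cd\ \longrightarrow\ \N
$$
is a Courant algebroid, namely the product of $T\N\oplus T^*\N$ with the
Dorfman bracket and of $\cd$ with the bracket of right-invariant vector fields
on $\D$. A section $e=\nu+\alpha+z$, with $z(s)\in\cd$, defines the vector
field $D_e=\nu+z$ on $\N\times\D$, and
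\begin{equation}\label{DD}
[D_e,D_{e'}]=D_{[e,e']}.
\end{equation}

Let $(\cd,\cg,\tilde\cg)$ be a Manin triple with dual bases $T_a,\wt T^a$, and
let $V_a$ and $l^a$ be the left-invariant fields and forms on $\G$. On
$\M=\N\times\G\approx\N\times\D/\wt\G$ the section $e$ gives a vector field
and a one-form
\begin{equation}\label{frame}
\rho(e)=\nu+z^aV_a,\qquad \theta(e)=\alpha+\tilde z_a\,l^a,\qquad
\Ad_{g^{-1}}z=z^aT_a+\tilde z_a\wt T^a .
\end{equation}
The field $\rho(e)$ is the projection of $D_e$. The map $\rho+\theta$
identifies the pull-back of $\E$ with $T\M\oplus T^*\M$ and preserves the
pairing and the bracket \cite{SV,hassler}.

A model is given by an $m\times m$ matrix $E(s)$ with non-degenerate symmetric
part. Let $V_+\subset\E$ be spanned by the $m$ sections
$$
\begin{pmatrix}\partial_\alpha\\ T_a\end{pmatrix}
+E(s)\cdot\begin{pmatrix}ds^\beta\\ \wt T^b\end{pmatrix},
$$
and let $V_-=V_+^\perp$, so that $\E=V_+\oplus V_-$. Subscripts $\pm$ will
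denote the two projections. The background $\cf=\met+\mathcal B$ is defined by
\begin{equation}\label{F}
\theta(e)=\cf(\rho(e),\cdot\,)\quad\text{for }e\in V_+,\qquad
\theta(e)=-\cf(\,\cdot\,,\rho(e))\quad\text{for }e\in V_- .
\end{equation}
In the right-invariant frame this is the usual matrix
$(\mathbf 1+E\,\Pi)^{-1}E$ of \cite{klise,unge,hlape}. The plural background
$\wh\cf$ on $\wh\M=\N\times\wh\G$ is obtained from the same $V_\pm$ and from
the maps $\hat\rho,\hat\theta$ of another Manin triple
$(\cd,\hat\cg,\bar\cg)$. It is defined at the points where $\hat\rho$ maps
$V_+$, and hence also $V_-$, bijectively onto the tangent space. All plural
metrics have the signature of $V_+$.

We fix analytic frames $e_i$ of $V_-$ and $e_p$ of $V_+$ with constant scalar
products, which are used to move the indices. The letters $i,j,k$ always refer
to $V_-$ and $p,q$ to $V_+$. We write $D_A=D_{e_A}$ and
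$[e_A,e_B]=c_{AB}{}^Ce_C$. The functions $c_{ABC}(s)$ are totally
antisymmetric and do not depend on the Manin triple.

\section{Poisson--Lie transformations of solutions of Generalized
Supergravity Equations}

With $H=d\mathcal B$, the NS-NS Generalized Supergravity Equations considered
in \cite{hlape} are
\begin{align}
0&=R_{\mu\nu}-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}
   +\nabla_\mu X_\nu+\nabla_\nu X_\mu,\label{bG}\\
0&=-\half\nabla^\rho H_{\rho\mu\nu}+X^\rho H_{\rho\mu\nu}
   +\nabla_\mu X_\nu-\nabla_\nu X_\mu,\label{bB}\\
0&=S(X):=R-\tfrac1{12}H^2+4\nabla_\mu X^\mu-4X_\mu X^\mu,\label{bS}
\end{align}
where $H^2=H_{\rho\sigma\tau}H^{\rho\sigma\tau}$ and
$X_\mu=\partial_\mu\Phi+\J^\nu\cf_{\nu\mu}$. For $X=d\Phi$ they are the beta
function equations. We call \eqref{bG} and \eqref{bB} the \emph{tensor
equations}. Their sum contains $X$ only through the metric connection with
torsion
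$$
\nabla^H_\mu X_\nu=\nabla_\mu X_\nu+\half X^\rho H_{\rho\mu\nu},
$$
so two solutions differ by a $\nabla^H$-parallel form. For $H=0$ this freedom
was studied in \cite{compat}.

The tensor equations imply that $S(X)$ is constant (cf.\ \cite{AFHRT}). To see
this, put $\omega_{\mu\nu}=\nabla_\mu X_\nu-\nabla_\nu X_\mu$. Equation
\eqref{bB}, its divergence and $dH=0$ give
\begin{align*}
\nabla^\mu\omega_{\mu\nu}
 &=\half\omega^{\rho\sigma}H_{\nu\rho\sigma}+2X^\mu\omega_{\mu\nu},\\
\nabla^\mu(H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma})
 &=2X^\mu H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}
  +2\omega^{\rho\sigma}H_{\nu\rho\sigma}+\tfrac16\partial_\nu H^2 .
\end{align*}
The divergence of \eqref{bG} then reads
$$
0=\partial_\nu\big(\half R-\tfrac1{24}H^2+2\nabla_\mu X^\mu\big)
+2X^\mu\big(R_{\mu\nu}-\tfrac14H_{\mu\rho\sigma}H_\nu{}^{\rho\sigma}
+\omega_{\mu\nu}\big).
$$
By \eqref{bG} the last bracket is $-2\nabla_\nu X_\mu$, whence
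$\partial_\nu S(X)=0$. A non-zero value of $S(X)$ is a shift of the central
charge.

\subsection{The equations on the Drinfel'd double}

Following \cite{GF,SV} we encode $X$ in a divergence on $V_-$,
\begin{equation}\label{Y}
\dv u=\nabla_\mu\rho(u)^\mu-2X_\mu\rho(u)^\mu,\qquad Y_i=\dv e_i .
\end{equation}
The $m$ functions $Y_i$ on $\M$ and the form $X$ determine each other.

We need the following facts from Sections 3 and 4 of \cite{SV}, applied to the
subbundle $V_-$. For any Courant algebroid and any divergence, the expression
\begin{equation}\label{gric}
\GRic(u,e_p)=\dv[e_p,u]_- -D_p\dv u
-\Tr_{V_-}\big(u'\mapsto[[u',e_p]_+,u]_-\big)
\end{equation}
is tensorial in the section $u$ of $V_-$. Here $D_p$ acts through the anchor.
On $\M$, with the divergence \eqref{Y}, it equals the sum of the right-hand
sides of \eqref{bG} and \eqref{bB} contracted with
$\rho(e_p)^\mu\rho(u)^\nu$. Moreover, the generalized scalar curvature of
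$V_-$ is
\begin{equation}\label{scal}
\half S(X)=Y^iY_i+2\rho(e^i)Y_i+\kappa,\qquad
\kappa=-\tfrac16c_{ijk}c^{ijk}-\half c_{ijp}c^{ijp}.
\end{equation}
Putting $u=e_i$ in \eqref{gric}, we see that the tensor equations are
equivalent to
\begin{equation}\label{sys}
\rho(e_p)Y_i=c_{pi}{}^jY_j+r_{pi},\qquad
r_{pi}=D_jc_{pi}{}^j-c_{jp}{}^qc_{qi}{}^j .
\end{equation}
The coefficients depend only on $s$, and the Manin triple enters only through
$\rho$.

To return from $Y$ to $X$, let $\nu_i$ be the $T\N$-part of $e_i$ and choose an
$\E$-valued function $\zeta$ with
$Y_i=\partial_\alpha\nu_i^\alpha-2\langle\zeta,e_i\rangle$. From \eqref{frame}
we have $V_az^a=z^bf_{ba}{}^a-\tilde z_a\tilde f^{ab}{}_b$, and the divergence
of $V_b$ with respect to the left Haar measure is $-f_{ba}{}^a$. Therefore
$$
\nabla_\mu\rho(e)^\mu=\partial_\alpha\nu^\alpha-\tilde z_a\tilde f^{ab}{}_b
+\rho(e)L,\qquad L=\ln\frac{|\det\met|^{1/2}}{|\det l|},
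$$
and \eqref{F}, \eqref{Y} give
\begin{equation}\label{X}
X=\half dL+\theta(\zeta)
+\cf\big(\half\tilde f^{ab}{}_bV_a-\rho(\zeta),\,\cdot\,\big).
\end{equation}

We call $X$ \emph{invariant} if $Y$ depends only on the spectators. In this
case \eqref{scal} and \eqref{sys} are the same for all Manin triples, and
$\wh X$ is given by \eqref{X} written for the new triple with the same
$\zeta(s)$. This is the theorem of \cite{SV} and the flux rule of \cite{saka}.
All examples of \cite{hlape} are invariant, with
\begin{equation}\label{zetaHP}
\zeta=d\Phi^0(s)-\half\tilde f^{ab}{}_bT_a,\qquad \Phi^0=\Phi-\half L .
\end{equation}
From now on we do not assume invariance.

\subsection{Solutions on plural backgrounds}

The first integrability condition of the tensor equations was used in
\cite{HNP} to search for $X$ on a given background. We shall collect all
integrability conditions for all Manin triples at once, by a construction
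modelled on the infinitesimal holonomy algebra.

Let $\aff$ be the Lie algebra of affine vector fields on the space $\R^m$ with
coordinates $w_i$. On $\N\times\D\times\R^m$ consider the vector fields
\begin{equation}\label{Ap}
A_p=D_p+\big(c_{pi}{}^jw_j+r_{pi}\big)\frac{\partial}{\partial w_i}.
\end{equation}
These fields and their iterated commutators have the form
$\nu(s)+z(s)+\xi(s)$, with values in $T_s\N\oplus\cd\oplus\aff$. Let $\A_s$ be
the span of their values at $s$. It projects onto $T_s\N$ because $V_+$ does.
We fix $s_0\in\N$ and define the Lie algebra
\begin{equation}\label{h}
\ch=\A_{s_0}\cap(\cd\oplus\aff).
\end{equation}
It does not depend on the Manin triple. Without spectators it is simply the
subalgebra of $\cd\oplus\aff$ generated by the $d$ elements \eqref{Ap}. For a
subalgebra $\cl\subset\cd$ we put
\begin{equation}\label{W}
W(\cl)=\{w\in\R^m:\ \xi(w)=0\ \text{ for all }z+\xi\in\ch\text{ with }z\in\cl\}.
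\end{equation}
This is an affine subspace of $\R^m$, possibly empty.

We shall use Nagano's theorem \cite{nagano}: given a Lie algebra of analytic
vector fields, every point lies on an immersed submanifold, called a leaf,
whose tangent space at each of its points is spanned by these fields.

\begin{theorem}\label{thm1}
Let the plural background $\wh\cf$ be defined at $o=(s_0,\hat g)$, and let
$\cl=\Ad_{\hat g}\bar\cg$. The map $\wh X\mapsto w=\wh Y(o)$ is a bijection
from the germs at $o$ of solutions of the tensor equations onto $W(\cl)$. The
solution satisfies \eqref{bS} if and only if
\begin{equation}\label{q}
w^iw_i+2\,O^{ip}\big(c_{pi}{}^jw_j+r_{pi}\big)+\kappa=0\qquad\text{at }s_0,
\end{equation}
where the matrix $O$ is determined by $e_i-O_i{}^pe_p\in T^*_{s_0}\N\oplus\cl$.
\end{theorem}

\begin{proof}
Right-invariant fields descend to $\D/\bar\G$, so the $A_p$ project to fields
$\wh A_p$ on $\wh\M\times\R^m$. The system \eqref{sys} says that all $\wh A_p$
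are tangent to the graph of $\wh Y$. Since $\cl$ is the isotropy algebra of
$\hat g\bar\G$, the Lie algebra generated by the $\wh A_p$ spans at $(o,w)$
the space
$$
\Delta=\{(\nu,\ z\bmod\cl,\ \xi(w)):\ \nu+z+\xi\in\A_{s_0}\}.
$$
The projection $\Delta\to T_o\wh\M$ is onto, because the $\hat\rho(e_p)$ form
a basis. By \eqref{W} it is injective exactly when $w\in W(\cl)$.

Let $\wh Y$ be a solution with $\wh Y(o)=w$. Commutators of fields tangent to
its graph are tangent to it as well. So $\Delta$ is tangent to the graph, the
projection is injective, and $w\in W(\cl)$. Along any curve from $o$ the
system \eqref{sys} is a linear ordinary differential equation, so $w$
determines $\wh Y$.

Conversely, let $w\in W(\cl)$. The leaf through $(o,w)$ has tangent space
$\Delta$, which projects bijectively onto $T_o\wh\M$. Near $(o,w)$ the leaf is
therefore the graph of a function $\wh Y$, and this function solves
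\eqref{sys}.

Finally, $S(\wh X)$ is constant and may be evaluated at $o$. There
$\hat\rho(e_i)=O_i{}^p\hat\rho(e_p)$, and \eqref{scal}, \eqref{sys} give
\eqref{q}.
\end{proof}

The theorem is constructive. One chooses $w$, integrates \eqref{sys} along
curves and inserts the result in \eqref{X}. The same proof with $\N$ in place
of $\wh\M$ identifies the invariant solutions of the tensor equations with
$W(\cd)$. For every $\cl$ we have
\begin{equation}\label{incl}
W(\cd)\subset W(\cl)\subset W(0),
\end{equation}
and the theorem of \cite{SV} accounts for the first of these spaces.

Two stronger versions of the equations can be treated in the same way. One is
the system of beta function equations. The other is the NS-NS system as it
stands in \cite{AFHRT,WT}, where in addition $X=I+Z$ with
\begin{equation}\label{IZ}
\nabla_\mu I_\nu+\nabla_\nu I_\mu=0,\qquad dZ+\iota_IH=0,\qquad I^\mu Z_\mu=0 .
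\end{equation}
Exchanging the roles of $V_+$ and $V_-$, we obtain Theorem~\ref{thm1} for the
equations with $H$ replaced by $-H$. We mark the corresponding objects by a
prime.

\begin{corollary}\label{cor1}
(a) Near $o$, the background $\wh\cf$ has a solution of \eqref{bG}--\eqref{bS}
and \eqref{IZ} if and only if there are $w\in W(\cl)$ and $w'\in W'(\cl)$
satisfying \eqref{q} and its primed version.

(b) It has a dilaton solving the beta function equations if and only if there
are $w\in W(\cl)$ satisfying \eqref{q} and $w'\in W'(\cl)$ such that
\begin{equation}\label{dilcrit}
\wh X=\wh X',\qquad
2\wh X^\rho\wh H_{\rho\mu\nu}=\nabla^\rho\wh H_{\rho\mu\nu}
\qquad\text{at the point }o .
\end{equation}
By \eqref{Y}, these are linear equations for $w$ and $w'$.
\end{corollary}

\begin{proof}
We omit the hats. Let $X$ solve the tensor equations and write $X=Z+I$,
$X'=Z-I$. The difference of \eqref{bG} and its primed version is the first
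condition in \eqref{IZ}. The sum of \eqref{bB} and its primed version is the
second one. When these hold, $S(X)-S(X')=-16I^\mu Z_\mu$. This proves (a).

If \eqref{dilcrit} holds, then \eqref{bB} and its primed version give
$dX=dX'=0$ at $o$. The Killing field $I$ thus vanishes at $o$ together with
its covariant derivative, so $I=0$. Then $dX=dZ=0$ and $X=d\Phi$. For the
converse take $X=X'=d\Phi$.
\end{proof}

\subsection{Existence of invariant solutions}

The spaces $W(\cl)$ do depend on $\cl$. We now show that, apart from one
geometric exception, they are either all empty or all non-empty. A
distribution is called null if it is non-zero and the metric vanishes on it.

\begin{theorem}\label{thm2}
Let $X$ be any solution of the tensor equations for $\cf$ near a point
$(s_0,g)$. Assume that near this point there is no $\nabla^H$-parallel null
distribution, which is automatic if $\met$ is Riemannian. Then the following
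holds for $s$ near $s_0$.

(a) The tensor equations have an invariant solution $X^0$. Hence they have a
solution $\wh X^0$, given by \eqref{X}, on every plural background.

(b) On all plural backgrounds $S(\wh X^0)$ is the same constant
\begin{equation}\label{shift}
S_0=S(X)+4\big(X_\mu X^\mu-X^0_\mu X^{0\mu}\big).
\end{equation}

(c) If $\cf$ has no non-zero $\nabla^H$-parallel vector field, then $X$ itself
is invariant. If moreover $S(X)=0$, every plural background solves all of
\eqref{bG}--\eqref{bS}.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm1} and \eqref{incl}, $W(0)$ is not empty. We shall single
out a point of this space for each $s$ and show that these points form a
solution of \eqref{sys}.

\emph{Step 1: bundles over $\N$.}
Regard the elements of $\aff$ for a moment as right-invariant fields on the
affine group $\mathrm{Aff}$. The fields generated by the $A_p$ then span a
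copy of $\A_s$ at every point of $\N\times\D\times\mathrm{Aff}$ over $s$. A
leaf through a point over $s_0$ projects onto a neighbourhood of $s_0$, so
$\dim\A_s$ is constant there. After shrinking $\N$, $\A$ is thus a vector
bundle whose sections are closed under the commutator, and the flows of these
sections preserve $\A$.

Let $\cn_s=\A_s\cap\aff$. Let $W_s\subset\R^m$ be the set of common zeros of
$\cn_s$, so that $W_{s_0}=W(0)$, and let $U_s$ be the vector space parallel to
$W_s$. The flows cover flows on $\N\times\D$ and are affine in $w$, so they
preserve $\cn$, $W$ and $U$. Since $\A$ projects onto $T\N$, compositions of
the flows carry $s_0$ smoothly to all nearby points. Hence $\cn$, $W$ and $U$
are bundles over $\N$. The sections of $\A$ are tangent to $W$, and their
commutators with sections $u_i(s)\,\partial/\partial w_i$ of $U$ lie in $U$.

We identify $u_i\,\partial/\partial w_i$ with the section $u=u_ie^i$ of $V_-$.
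Then $U\subset V_-$ and
\begin{equation}\label{Apu}
[A_p,u]=(D_pu_i-c_{pi}{}^ju_j)\,e^i=[e_p,u]_- .
\end{equation}
Finally, let
$$
K=\{e\in\E:\ D_e+\xi\in\A\ \text{ for some }\xi\in\aff\}.
$$
This is a subbundle, because $\A$ and $\cn$ have constant rank. It contains
$V_+$ and $T^*\N$, and by \eqref{DD} its sections are closed under the
bracket. Consequently $K^\perp$ lies in $V_-$, its elements have no
$T\N$-part, and invariance of the pairing gives
$[e_p,K^\perp]\subset K^\perp$.

\emph{Step 2: $U$ and $K^\perp$ are non-degenerate.}
The operators $[e_p,\cdot\,]_-$ preserve $U$, $K^\perp$ and the scalar product
of $V_-$. As $V_+$ projects onto $T\N$, they give a parallel transport between
nearby fibres. The radicals of $U$ and of $K^\perp$ are therefore isotropic
subbundles preserved by these operators. Now
$\rho([e_p,u]_-)=\nabla^H_{\rho(e_p)}\rho(u)$, see \cite[Section 3]{SV}. A
non-zero radical would thus be mapped by $\rho$ to a parallel null
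distribution. So both radicals vanish, and in particular
$\E=K\oplus K^\perp$.

\emph{Step 3: a divergence on $U$.}
For sections $e$ of $K$ and $u$ of $U$ define
$$
\nabla^0_eu=[D_e+\xi,u],\qquad D_e+\xi\in\A .
$$
The choice of $\xi$ does not matter, since the linear parts of the elements of
$\cn$ annihilate $U$. The expression is tensorial in $e$, and for $e$ in $V_+$
it equals $[e,u]_-$ by \eqref{Apu}. For $e$ in $K^\perp$ we put
$\nabla^0_e=0$. This respects the Leibniz rule because such $e$ has no
$T\N$-part. For every section $e$ of $\E$ we then have
\begin{equation}\label{flat}
\nabla^0_{e_p}\nabla^0_eu-\nabla^0_e\nabla^0_{e_p}u=\nabla^0_{[e_p,e]}u .
\end{equation}
Indeed, for $e$ in $K$ this is the Jacobi identity, and for $e$ in $K^\perp$
both sides vanish.

Let $M_u$ be the endomorphism $u'\mapsto\nabla^0_{u'}u$ of $U$, and put
$\delta(u)=\Tr_UM_u$. Then $\delta(\varphi u)=\varphi\,\delta(u)+D_u\varphi$
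for functions $\varphi$ on $\N$, so $\delta$ is a divergence on $U$. By
\eqref{flat},
$$
[\nabla^0_{e_p},M_u]\,u'
=\nabla^0_{e_p}\nabla^0_{u'}u-\nabla^0_{[e_p,u']_-}u
=\nabla^0_{u'}[e_p,u]_-+[[e_p,u']_+,u]_- .
$$
We take the trace over $U$. On the left we get $D_p\delta(u)$. The last term
on the right is defined for all $u'\in V_-$ and takes values in $U$, so its
traces over $U$ and over $V_-$ agree. Using $[e_p,u']=-[u',e_p]$ we obtain
\begin{equation}\label{key}
\delta([e_p,u]_-)-D_p\delta(u)
-\Tr_{V_-}\big(u'\mapsto[[u',e_p]_+,u]_-\big)=0 .
\end{equation}

\emph{Step 4: the invariant solution.}
A section $Y(s)$ of $W$ defines a divergence on $V_-\to\N$ by
$\dv e_i=Y_i$. On $U$ the difference $\dv-\delta$ is a linear form. Adding a
section $u$ of $U$ to $Y$ changes this form by $\langle u,\cdot\,\rangle$.
Since $U$ is non-degenerate, there is exactly one section $Y^0$ of $W$ whose
divergence restricts to $\delta$. Consider
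$$
\beta_p=\big(c_{pi}{}^jY^0_j+r_{pi}-D_pY^0_i\big)\,e^i=\GRic(e_i,e_p)\,e^i .
$$
Along the graph of $Y^0$, both $A_p$ and
$D_p+(D_pY^0_i)\,\partial/\partial w_i$ are tangent to $W$. Their difference
is the vertical vector $\beta_p$, so $\beta_p\in U$. On the other hand,
\eqref{gric} and \eqref{key} give
$\langle\beta_p,u\rangle=\GRic(u,e_p)=0$ for all $u\in U$. As $U$ is
non-degenerate, $\beta_p=0$. Thus $Y^0(s)$ solves \eqref{sys} for every Manin
triple, which proves (a).

By \eqref{scal} the constant $S(\wh X^0)$ does not depend on the triple. The
form $X-X^0$ is $\nabla^H$-parallel and hence divergence-free. This gives
\eqref{shift}, and also (c).
\end{proof}

A non-zero $S_0$ can be cancelled, for all plural models simultaneously, by
one additional flat spectator $\tau$ with metric $\pm d\tau^2$ and dilaton
$Q\tau$, where $\pm4Q^2=S_0$. For Riemannian models without spectators the
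theorem says that the partial differential equations \eqref{bG}, \eqref{bB}
are solvable exactly when the algebraic system $c_{pi}{}^jw_j+r_{pi}=0$ is.

\section{Examples}\label{sec:ex}

The first example compares \eqref{X} with the formula of \cite{hlape}. The
other two show that the restrictions in Theorem~\ref{thm2} are needed.
Coordinate indices are written as subscripts.

\subsection{Plurality with a non-unimodular dual algebra}

Let $\cg$ be two-dimensional Abelian and $[\wt T^1,\wt T^2]=\wt T^2$. For a
constant $\lambda$ consider, in coordinates $(s,y_1,y_2)$,
$$
\cf=\begin{pmatrix}1&0&0\\[2pt] 0&0&\frac1{1+y_2}\\[4pt]
0&\frac1{1-y_2}&\frac{2\lambda s^2}{1-y_2^2}\end{pmatrix},\qquad
\Phi=-\half\ln(1-y_2^2),\qquad \J=(1-\lambda)\,\partial_{y_1}.
$$
The torsion vanishes. With $y_2=\tanh t$ the metric is the plane wave
$$
ds^2+2\,dy_1dt+2\lambda s^2(1-y_2^2)\,dt^2,\qquad R_{tt}=-2\lambda(1-y_2^2),
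$$
and $X=(1-\lambda+\lambda y_2)\,dt$. Hence \eqref{bG}--\eqref{bS} hold. The
field $\J$ is Killing and preserves $\Phi$, and $\Phi^0=0$.

For the identity transformation the formula of \cite{hlape} returns $\Phi$ and
$\wh\J=\tilde f^{ab}{}_bV_a=\partial_{y_1}$. This gives $\wh X=dt$, which
violates \eqref{bG} for every $\lambda\ne0$. The reason is that here
$\zeta=(\lambda-\half)T_1$ is not of the special form \eqref{zetaHP}. The
solution is nevertheless invariant. For the full duality, \eqref{X} gives
$$
\wh\cf=ds^2+2e^{\hat x_1}d\hat x_1d\hat x_2-2\lambda s^2d\hat x_1^2,\qquad
\wh X=\lambda\,d\hat x_1,
$$
a plane wave solution of the type studied in \cite{PRT}.

\subsection{Pluralities of a plane wave with quadratic dilaton}

The background and dilaton
\begin{equation}\label{pw}
\cf=ds^2+2\,dy_1dy_2+s^2dy_1^2,\qquad \Phi=\tfrac14y_1^2
\end{equation}
satisfy all three beta function equations, since $R_{y_1y_1}=-1$ is the only
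component of the Ricci tensor and $dy_1$ is null and parallel. We use the
Abelian double of the translations in $y_1,y_2$. Let $e_0,e_1,e_2$ and
$e_{0'},e_{1'},e_{2'}$ be the lifts to $V_-$ and $V_+$ of the vector fields
$$
\partial_s,\qquad\partial_{y_2},\qquad\partial_{y_1}-\half s^2\partial_{y_2}.
$$
The non-zero coefficients in \eqref{sys} are $c_{2'0}{}^1=s$,
$c_{2'2}{}^0=-s$ and $r_{2'2}=-1$. With
$\Lambda=w_1\partial_{w_0}-w_0\partial_{w_2}$ we get
\begin{gather*}
A_{0'}=\partial_s,\qquad A_{1'}=T_2+\wt T^1,\\
A_{2'}=T_1+\wt T^2-\half s^2(T_2-\wt T^1)+s\Lambda-\partial_{w_2}.
\end{gather*}
The only non-zero commutators are derivatives with respect to $s$, so
$$
\ch=\spn\{T_2,\ \wt T^1,\ \Lambda,\ T_1+\wt T^2-\partial_{w_2}\}.
$$
Therefore $W(\cl)$ is empty if $\cl$ contains a vector
$T_1+\wt T^2+aT_2+b\wt T^1$, and it is the line $w_0=w_1=0$ otherwise. In
particular $W(\cd)$ is empty. There is no invariant solution, and the theorem
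of \cite{SV} does not apply to this model.

\subsubsection{Duality in one direction}

For $\bar\cg=\spn\{T_1,\wt T^2\}$ and $s\ne0$ we obtain
\begin{equation}\label{Fmodel}
\wh\cf=ds\otimes ds
+\frac1{s^2}\,(d\hat x_1-d\hat x_2)\otimes(d\hat x_1+d\hat x_2),
\end{equation}
which has the form of the $F$-models of \cite{HT}. Here $W(\bar\cg)$ is empty,
so \emph{no one-form $\wh X$ solves the tensor equations for \eqref{Fmodel}}.
This can also be seen directly. The system \eqref{sys} contains the equations
$$
\partial_s\wh Y_i=0,\qquad
\half s^2(\partial_{\hat x_1}-\partial_{\hat x_2})\wh Y_2+s\wh Y_0+1=0,
$$
which contradict each other. Adding flat spectators gives such an example in
every dimension $m\ge3$.

\subsubsection{Full duality}

For $\bar\cg=\spn\{T_1,T_2\}$ the rule of \cite{unge} gives a dilaton quadratic
in the dual coordinate $\bar x_1=y_1$, so the conditions of
\cite{puzzle,compat} fail. However, $W(\bar\cg)$ is not empty. Integrating
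\eqref{sys} from $w=0$ we find $\wh Y=(0,0,-\hat x_2)$, that is,
$$
\wh\cf=ds^2+2\,d\hat x_1d\hat x_2-s^2d\hat x_2^2,\qquad
\wh\Phi=-\tfrac14\hat x_2^2 .
$$
These fields solve the beta function equations. Non-linear dependence on the
dual coordinates is thus not by itself an obstruction.

\subsection{Duality of a Riemannian model}

Take spectators $r,\vartheta,\phi$, a single group coordinate $y$, and
$$
\cf=dr^2+r^2dy^2+d\vartheta^2+\tan^2\!\vartheta\,d\phi^2,\qquad
\Phi=r\cos y-\ln\cos\vartheta .
$$
This is the product of a flat plane with linear dilaton and of the
$SU(2)/U(1)$ background. Each factor solves the tensor equations. They
contribute $-4$ and $+4$ to $S$, so \eqref{bS} holds as well. The form
$X^0=-d\ln\cos\vartheta$ is an invariant solution with $S_0=4$, and duality in
$y$ gives
$$
\wh\cf=dr^2+r^{-2}d\hat x^2+d\vartheta^2+\tan^2\!\vartheta\,d\phi^2,\qquad
\wh X^0=-d\ln(r\cos\vartheta).
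$$
The torsion vanishes and the two factors have Gaussian curvatures $-2/r^2$ and
$-2/\cos^2\vartheta$. So there is no non-zero parallel vector field, and
$\wh X^0$ is the only solution of the tensor equations. Since $S(\wh X^0)=4$,
the shift of the central charge in Theorem~\ref{thm2} cannot be avoided.

\section{Conclusions}

Whether a Poisson--Lie plural model solves the NS-NS Generalized Supergravity
Equations is decided by the Lie algebra \eqref{h}, which is common to all
Manin triples of the double. The solutions correspond to the points of the
affine space \eqref{W} that lie on the quadric \eqref{q}.
Corollary~\ref{cor1} gives the analogous criteria for the existence of a
Killing field as in \cite{AFHRT,WT} and of an ordinary dilaton.

Plurality can spoil a solution of \eqref{bG}--\eqref{bS} in only two ways. A
parallel null distribution of the initial background may obstruct the tensor
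equations. In its absence the tensor equations always survive, and the scalar
equation can fail only by a constant, and only if the initial background has a
parallel vector field. Both effects occur already for Abelian T-duality. In
all other cases the initial solution is automatically invariant and
\eqref{X} transforms it correctly.

We have not considered Ramond--Ramond fields, dressing cosets or global
questions.

\begin{thebibliography}{99}

\bibitem{klise} C. Klim\v c\'ik and P. \v Severa, \emph{Dual non-Abelian
duality and the Drinfeld double}, Phys. Lett. B 351 (1995) 455,
[hep-th/9502122].

\bibitem{unge} R. von Unge, \emph{Poisson--Lie T-plurality}, JHEP 07 (2002)
014, [hep-th/0205245].

\bibitem{puzzle} L. Hlavat\'y and L. \v Snobl, \emph{Poisson--Lie T-plurality
of three-dimensional conformally invariant sigma models II: Nondiagonal
metrics and dilaton puzzle}, JHEP 10 (2004) 045, [hep-th/0408126].

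\bibitem{AFHRT} G. Arutyunov, S. Frolov, B. Hoare, R. Roiban, and A. A.
Tseytlin, \emph{Scale invariance of the $\eta$-deformed $AdS_5\times S^5$
superstring, T-duality and modified type II equations}, Nucl. Phys. B 903
(2016) 262, [arXiv:1511.05795].

\bibitem{WT} L. Wulff and A. A. Tseytlin, \emph{Kappa-symmetry of superstring
sigma model and generalized 10d supergravity equations}, JHEP 06 (2016) 174,
[arXiv:1605.04884].

\bibitem{dehato} S. Demulder, F. Hassler, and D. C. Thompson, \emph{Doubled
aspects of generalised dualities and integrable deformations}, JHEP 02 (2019)
189, [arXiv:1810.11446].

\bibitem{saka} Y. Sakatani, \emph{Type II DFT solutions from Poisson--Lie
T-duality/plurality}, Prog. Theor. Exp. Phys. (2019) 073B04,
[arXiv:1903.12175].

\bibitem{hlape} L. Hlavat\'y and I. Petr, \emph{Poisson--Lie transformations
and Generalized Supergravity Equations}, Eur. Phys. J. C 81 (2021) 484,
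[arXiv:2101.12053].

\bibitem{hassler} F. Hassler, \emph{Poisson--Lie T-duality in Double Field
Theory}, Phys. Lett. B 807 (2020) 135455, [arXiv:1707.08624].

\bibitem{JV} B. Jur\v co and J. Vysok\'y, \emph{Poisson--Lie T-duality of
string effective actions: A new approach to the dilaton puzzle}, J. Geom.
Phys. 130 (2018) 1, [arXiv:1708.04079].

\bibitem{SV} P. \v Severa and F. Valach, \emph{Courant algebroids,
Poisson--Lie T-duality, and type II supergravities}, Commun. Math. Phys. 375
(2020) 307, [arXiv:1810.07763].

\bibitem{compat} L. Hlavat\'y, \emph{Compatibility of Poisson--Lie
transformations and symmetries of Generalized Supergravity Equations},
[arXiv:2201.03931].

\bibitem{GF} M. Garcia-Fernandez, \emph{Ricci flow, Killing spinors, and
T-duality in generalized geometry}, Adv. Math. 350 (2019) 1059.

\bibitem{HNP} L. Hlavat\'y, P. Novotn\'y, and I. Petr, \emph{Eight-dimensional
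Manin triples, Yang--Baxter deformations and solutions of Supergravity
Equations}, [arXiv:2606.09349].

\bibitem{nagano} T. Nagano, \emph{Linear differential systems with
singularities and an application to transitive Lie algebras}, J. Math. Soc.
Japan 18 (1966) 398.

\bibitem{PRT} G. Papadopoulos, J. G. Russo, and A. A. Tseytlin, \emph{Solvable
model of strings in a time-dependent plane-wave background}, Class. Quant.
Grav. 20 (2003) 969, [hep-th/0211289].

\bibitem{HT} G. T. Horowitz and A. A. Tseytlin, \emph{On exact solutions and
singularities in string theory}, Phys. Rev. D 50 (1994) 5204,
[hep-th/9406067].

\end{thebibliography}
\end{document}
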